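\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\var}{\operatorname{var}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Multifractal Spectrum of Normal and Anomalous Diffusion Coefficients in Intermittent Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how irregular the generalized diffusion coefficient of the lifted
Pomeau-Manneville map $x\mapsto x+ax^z$ is as a function of its control
parameters. For every $z>1$ it is multifractal in $a$. The parameters with
H\"older exponent $\alpha\in[\kappa,1]$, where $\kappa=\max(2-z,0)$, form a set
of Hausdorff dimension $(\alpha-\kappa)/(1-\kappa)$ in every interval in which
the map is diffusive. In the subdiffusive regime the same spectrum is found
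under variation of $z$. The structure functions have the bifractal exponents
$\min(q,1+\kappa q)$, while the graph has dimension one. At the dynamical
transition $z=2$ a dense set of cusps turns into a dense set of downward jumps.
The proofs combine an exact Taylor-Green-Kubo formula with a monotonicity
property of the density of injection points. No Markov partition is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Diffusion is commonly classified by the growth of the mean square displacement
(MSD), $\langle x_n^2\rangle\sim Kn^\beta$. It is normal for $\beta=1$ and
subdiffusive for $\beta<1$. Both cases occur in periodic chains of the
intermittent maps of Pomeau and Manneville \cite{PM}, for which continuous time
random walk (CTRW) theory predicts the exponent $\beta$ \cite{GT,ZK}. Infinite
ergodic theory has since supplied a framework for such maps
\cite{Thaler,Zwei,MT,AM}. The prefactor $K$, called the generalized diffusion
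coefficient (GDC), is more delicate. Already for piecewise linear maps it depends
irregularly on the slope \cite{KD}.

Korabel, Klages, Chechkin, Sokolov and Gonchar \cite{Kor05,Kor07} found by
simulation that the GDC of an intermittent map has structure on finer and finer
parameter scales. They traced it to the orbit of the critical point, conjectured
a dense set of discontinuities, and left the calculation of a fractal dimension
open. Related numerical results exist for superdiffusion \cite{BK}.

The rigorous results on parameter dependence that we know of concern other
families. For uniformly expanding maps Keller, Howard and Klages \cite{KHK} proved
that the diffusion coefficient is Lipschitz up to a squared logarithm. Its graph
thus has dimension one, as Koza had conjectured \cite{Koza}. For intermittent maps
with full branches there is linear response \cite{BT,Korep}, and S\'elley
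\cite{Selley} proved that the diffusion coefficient is continuously differentiable
when correlations are summable. Arima \cite{Arima} analyzed the response at the
transition to infinite measure. None of these settings combines a marginal fixed
point with a critical orbit that moves across it, which is the situation of
Ref.~\cite{Kor07}.

In this paper we calculate the spectrum of H\"older singularities of the GDC in
that situation, on both sides of the dynamical transition and at the transition
itself. The conjectured discontinuities appear as one endpoint of the spectrum.
Several earlier ideas enter. Parry \cite{Parry} showed that the normalization of
the invariant density of a $\beta$-map jumps when the critical orbit hits zero.
Jaffard \cite{Jaffard} showed how dense jumps produce linear spectra in explicit
series. Transversality and nested symbolic dynamics were used by Schnellmann
\cite{Schn}, and parameters whose critical orbit hits shrinking targets were
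studied in Refs.~\cite{LPWW,AP}. Truncation after logarithmically many iterations
is used as in Ref.~\cite{KHK}. The new tool is a monotonicity of the finite-time
injection density in the parameter. Together with conservation of probability it
controls all singularities at once, without a count of critical orbits.

Section~\ref{model} defines the model and Section~\ref{results} states the
results. Section~\ref{jump} collects estimates for the dynamics from jump to jump,
from which Section~\ref{tgk} derives an exact formula for the GDC.
Section~\ref{mono} establishes the monotonicity. Section~\ref{turn} locates the
singularities, and Section~\ref{spec} calculates their spectrum.
Section~\ref{con} concludes.

\section{The Model}\label{model}

We consider $x_{n+1}=M(x_n)$ with
\begin{equation}
M(x)=x+ax^z\quad(0\le x<\tfrac12),\qquad M(-x)=-M(x),\qquad M(x+1)=M(x)+1 ,
\end{equation}
and $x_0$ uniformly distributed on a unit interval. Throughout, $z>1$ and the
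height $h=\frac12+a2^{-z}$ exceeds $1$. For $h\le1$ particles cannot leave
$[0,1]$. We put
\begin{equation}
\gamma=\frac1{z-1},\qquad \kappa=\max(2-z,0),
\end{equation}
and define the GDC by
\begin{equation}\label{K}
K=\lim_{n\to\infty}\frac{\langle x_n^2\rangle}{b_n},\qquad
b_n=\begin{cases}n,&z<2,\\ n/\ln n,&z=2,\\ n^\gamma,&z>2.\end{cases}
\end{equation}
This is the GDC of Ref.~\cite{Kor07}, except that at $z=2$ we divide out the
logarithm that would make it vanish.

Let $I=(-\frac12,\frac12)$ be the cell around the marginal fixed point $0$. Let
$\psi$ be the inverse of $m(x)=x+a\,\mathrm{sgn}(x)|x|^z$ on $\mathbb R$, and put
$\xi_n=\psi^n(\frac12)$. A particle in one of the \emph{branches}
$A_n^\pm=\pm(\xi_n,\xi_{n-1})$, $n\ge1$, leaves $I$ after the waiting time
$\tau=n$, and $m^n$ maps $A_n^\pm$ onto $\pm(\frac12,h)$. The nearest integer
$\phi(x)$ to $m^\tau(x)$ is the length of the jump. The point
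\begin{equation}
F(x)=m^{\tau(x)}(x)-\phi(x)
\end{equation}
is the position at which the particle is injected into the new cell. We will see
that $F$ has a unique invariant probability density $g$, the injection density,
which is even and of bounded variation. The Taylor-Green-Kubo (TGK) sum of the
jumps is
\begin{equation}\label{sigma}
\sigma^2=\int\phi^2g+2\sum_{i\ge1}\int\phi\,(\phi\circ F^i)\,g .
\end{equation}
Integrals without limits extend over $I$.

We vary a parameter $t$ along either of two lines:
\begin{itemize}
\item[(A)] $z>1$ is fixed and $t=a>2^{z-1}$;
\item[(Z)] $a>2$ is fixed and $t=-z$, with $2<z<1+\log_2a$.
\end{itemize}
On both lines $h$ increases with $t$ and $\kappa$ is constant. We fix a compact
interval $\T$ of positive length on one of them. Constants $c,C>0$ may depend on
$\T$ and may change from line to line. The symbol $\asymp$ means that a ratio lies
between such constants, and a dot denotes $d/dt$.

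\section{Analytical results}\label{results}

We first express the GDC through the jump dynamics.

\begin{theorem}\label{thm1}
The limit (\ref{K}) exists, is positive, and equals $K=\sigma^2/\Theta$, where
\begin{equation}\label{Theta}
\Theta=\begin{cases}
\int\tau g,&z<2,\\[2pt]
2g(0^+)/a,&z=2,\\[2pt]
\dfrac{2\pi\gamma^{1+\gamma}}{a^\gamma\sin\pi\gamma}\,g(0^+),&z>2.
\end{cases}
\end{equation}
\end{theorem}

For $z>2$ this is the modified CTRW formula of Ref.~\cite{Kor07} with its
approximate factor $pl^2$ replaced by $\sigma^2/[2g(0^+)]$. The proof adapts
operator renewal theory \cite{Sarig,MT}.

The H\"older exponent $H(t)$ is the supremum of all $\alpha\in[0,1]$ such that
$K(t')-K(t)=O(|t'-t|^\alpha)$ as $t'\to t$. The structure functions are
$S_q(\eps)=\int_{t,\,t+\eps\in\T}|K(t+\eps)-K(t)|^q\,dt$. Our main result is the
following.

\begin{theorem}\label{thm2}
On both lines, and for every interval $\T$:
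\begin{itemize}
\item[(a)] $H(t)\ge\kappa$ everywhere. For every $\alpha\in[\kappa,1]$,
\begin{equation}\label{spectrum}
\dim_H\{t\in\T:H(t)=\alpha\}=d(\alpha):=\frac{\alpha-\kappa}{1-\kappa}.
\end{equation}
For $\alpha<1$ this set has infinite $d(\alpha)$-dimensional Hausdorff measure.
For $\alpha=1$ it has full Lebesgue measure.
\item[(b)] For every $q\ge1$,
\begin{equation}\label{zeta}
\lim_{\eps\to0}\frac{\ln S_q(\eps)}{\ln\eps}=\min(q,\,1+\kappa q).
\end{equation}
\item[(c)] The graph of $K$ has box and Hausdorff dimension $1$.
\item[(d)] $K(t+\eps)\le K(t)+C\eps\ln^3(1/\eps)$ for small $\eps>0$.
\end{itemize}
\end{theorem}

Thus for $z<2$ the GDC is continuous, and the exponent $2-z$ is attained on a
dense set. As $z$ increases to $2$ the spectrum widens to $d(\alpha)=\alpha$ on
$[0,1]$, and it keeps this form for all $z\ge2$. By (d), every singularity with
exponent below $1$ is a drop: the GDC can fall abruptly as $h$ increases, but it
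can rise only at an almost Lipschitz rate.

\section{Dynamics from jump to jump}\label{jump}

We begin with estimates for a single laminar phase. They are of a standard type,
see Refs.~\cite{Thaler,Korep}.

\begin{lemma}\label{branch}
Let $u\in[\frac12,h]$, $n\ge1$ and $u_n=\psi^n(u)$. Then $u_n\asymp n^{-\gamma}$,
$\xi_n\sim(\gamma/an)^\gamma$, and for some $\theta_0<1$
\begin{equation}\label{b1}
(\psi^n)'(u)\asymp n^{-1-\gamma},\qquad
|(\psi^n)''(u)|\le C(\psi^n)'(u),\qquad (\psi^n)'(u)\le\theta_0/2 .
\end{equation}
If $u$ depends on $t$ with bounded derivative, then
\begin{equation}\label{b2}
|\dot u_n|\le Cn^{-\gamma}\ln(1+n),\qquad
\Bigl|\frac{d}{dt}\ln(\psi^n)'(u)\Bigr|\le C\ln^2(1+n).
\end{equation}
\end{lemma}

\begin{proof}
The differences
$u_n^{1-z}-u_{n-1}^{1-z}=u_n^{1-z}[1-(1+au_n^{z-1})^{1-z}]$
lie between positive constants and tend to $a/\gamma$. This gives the claims on
$u_n$ and $\xi_n$. The function $\psi^n$ is concave on $[0,\infty)$. Comparison
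with its chords over $[u,m(u)]$ and $[u_1,u]$ gives
$(u_n/u)^z\le(\psi^n)'(u)\le(u_{n+1}/u_1)^z$, which is the first estimate in
(\ref{b1}). The second follows from
\[
\frac{(\psi^n)''}{(\psi^n)'}=-\sum_{j=1}^n\frac{m''(u_j)}{m'(u_j)}(\psi^j)'(u),
\]
whose terms are $O(j^{-2})$. For the third, Bernoulli's inequality gives
$(z/(z+1))^z\ge1/(z+1)$. Since $a2^{-z}>\frac12$, we get
$m(z/(2z+2))>\frac12$, so $\xi_1<z/(2z+2)$. Hence
$m'(\xi_1)=1+z(\frac12-\xi_1)/\xi_1>2$, and $(\psi^n)'(u)\le1/m'(\xi_1)$.

For $y>0$ we have $\partial_tm(y)=ay^z\omega(y)$, where $\omega=1/a$ on (A) and
$\omega=\ln(1/y)$ on (Z). Differentiation of $m(u_j)=u_{j-1}$ yields
\[
\dot u_n=(\psi^n)'(u)\Bigl[\dot u-\sum_{j=1}^n
\frac{\partial_tm(u_j)}{(\psi^{j-1})'(u)}\Bigr].
\]
The $j$th term is $O(\ln(1+j))$, which proves the first bound in (\ref{b2}). It
implies $\frac d{dt}\ln m'(u_j)=O(j^{-1}\ln(1+j))$, and summation over $j\le n$
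proves the second.
\end{proof}

The Frobenius-Perron operator of $F$ is $P=\sum_{n,k}R_{n,k}$, where $n\ge1$,
$k\in\mathbb Z\setminus\{0\}$ and
\begin{equation}
R_{n,k}f(x)=1_{\{|x+k|<h\}}\,(\psi^n)'(x+k)\,f(\psi^n(x+k)).
\end{equation}
Only boundedly many $k$ contribute. Functions are identified up to null sets,
$\var$ denotes variation on the open interval $I$, and $BV$ carries the norm
$\|f\|=\var f+|f|_1\ge|f|_\infty$. We put
$\delta_0=\min(\frac12,\min_\T h-1)$. The next lemma uses the methods of
Refs.~\cite{LY,Liv}. We give the proof because we need constants that are uniform
in $t$.

\begin{lemma}\label{mix}
We have $\|R_{n,k}\|\le Cn^{-1-\gamma}$ and
\begin{equation}\label{LY}
\sum_{n,k}\var(R_{n,k}f)\le\theta_0\var f+C_0|f|_1 .
\end{equation}
There is an even invariant probability density $g$, and there is
$\theta\in[\max(\theta_0,\frac12),1)$, such that for all $N\ge0$
\begin{equation}\label{gap}
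\Bigl\|P^Nf-g\int f\Bigr\|\le C\theta^N\|f\|,\qquad P^N1\asymp1,\qquad g\asymp1 .
\end{equation}
\end{lemma}

\begin{proof}
For $A=A_n^+$ let $f_A=(\psi^n)'\,f\circ\psi^n$ on $(\frac12,h)$. Then
\[
\sum_{k\ge1}\var(R_{n,k}f)\le\var_{(1/2,h)}f_A+|f_A(h^-)|
\le2\var_{(1/2,h)}f_A+2\int_A|f|
\le2\sup(\psi^n)'\,\var_Af+C\int_A|f| ,
\]
and likewise for $A_n^-$. The first two claims now follow from (\ref{b1}).

Next regard $I$ as a circle, and let $U$ be an arc of length at least a small
number $\delta$. If $U$ contains no complete branch, it meets at most two
branches. The image of the longer piece is then an arc of length at least
$\min(1,|U|/\theta_0)$. After boundedly many such steps we reach an arc containing
a complete branch. All branches used can be taken with $n\le n_0(\delta)$. Indeed,
a piece of length $\delta/2$ fits only into such a branch, and an arc of length
$\delta$ that meets $(-\delta/4,\delta/4)$ contains one of the intervals
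$\pm(\delta/4,\delta/2)$, hence a branch of bounded index. The image of a complete
branch contains $(-\delta_0,\delta_0)$. This interval contains a pair $A_n^\pm$ of
bounded index, whose images together cover the circle. Since $F'$ is bounded on
branches of bounded index, we obtain $P1\ge c$, and $P^N1_U\ge c(\delta,N)>0$ for
all $N\ge N_0(\delta)$.

Let $\mathcal C$ be the set of probability densities with variation at most
$b=4C_0/(1-\theta_0)$. By (\ref{LY}), $P$ preserves $\mathcal C$, and a fixed
power of $P$ reduces the variation to at most $b/2$. Every $f\in\mathcal C$ is at
least $\frac12$ on one of $\lceil2b\rceil$ equal subintervals of $I$. Hence there
are $N_1$ and $c_1\in(0,\frac12]$, independent of $t$, such that
\[
P^{N_1}f=c_1+(1-c_1)\tilde f\quad\text{with }\tilde f\in\mathcal C .
\]
Differences of elements of $\mathcal C$ therefore decay exponentially in $BV$.
Every real $BV$ function of mean zero is a multiple of such a difference, with a
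factor at most $C\|f\|$. This proves (\ref{gap}) with $g=\lim P^N1$, which is even
because $P$ commutes with reflection.
\end{proof}

\section{An exact Taylor-Green-Kubo formula}\label{tgk}

We now prove Theorem~\ref{thm1}. For $|\lambda|\le1$ and $j=1,2$ define
\[
R(\lambda)=\sum_{n,k}\lambda^nR_{n,k},\qquad
Q_j(\lambda)=\sum_{n,k}k^j\lambda^nR_{n,k},\qquad Q_j=Q_j(1).
\]
These series converge absolutely in operator norm. The operators $R(\lambda)$ and
$Q_2(\lambda)$ preserve parity, and $Q_1(\lambda)$ reverses it. Odd functions have
mean zero, so by (\ref{gap}) the sum (\ref{sigma}) converges and equals
$\int[Q_2+2Q_1(1-P)^{-1}Q_1]g$.

\emph{Positivity.} For every large $n$ the map $x\mapsto\psi^n(1+x)$ sends
$[0,\delta_0/2]$ into its interior. Hence $F$ has a fixed point $\eta_n\in A_n^+$
near which $\phi=1$ and $F$ is increasing. The function
$\chi=g^{-1}(1-P)^{-1}Q_1g$ is in $BV$ and satisfies $P((\phi+\chi)g)=\chi g$.
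Expanding the square gives
$\int(\phi+\chi-\chi\circ F)^2g=\sigma^2$. If $\sigma^2=0$, then
$\phi=\chi\circ F-\chi$, and right limits at $\eta_n$ give $1=0$. Thus
$\sigma^2>0$.

\emph{Summability of correlations.} By (\ref{LY}) and Hennion's theorem
\cite{Hen}, the essential spectral radius of $R(\lambda)$ on $BV$ is at most
$\theta_0$. So $1-R(\lambda)$ is invertible unless $R(\lambda)f=f$ for some
$f\ne0$. In that case $|\lambda|=1$ and $|f|=P|f|$, so that $e=f/g$ has constant
modulus. Expanding the square gives $\int|\lambda^\tau e-e\circ F|^2g=0$. Right
limits at $\eta_n$ give $\lambda^n=1$ for all large $n$. Therefore $\lambda=1$,
and $f$ is a multiple of the even function $g$. It follows that on \emph{odd}
functions $1-R(\lambda)$ is invertible throughout the closed unit disc.

Wiener's lemma for Banach algebras \cite{BP} states that an operator-valued power
series with summable coefficient norms, if invertible on the closed disc, has an
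inverse with summable coefficient norms. Hence the functional on even $BV$
functions
\begin{equation}
L(\lambda)f=\int\bigl[Q_2(\lambda)+2Q_1(\lambda)(1-R(\lambda))^{-1}Q_1(\lambda)\bigr]f
=\sum_{j\ge0}\lambda^jL_jf
\end{equation}
satisfies $\sum_j\|L_j\|<\infty$ and $L(1)g=\sigma^2$. Each $L_j$ involves only a
finite sum of products of the $R_{n,k}$, and so is also continuous in $L^1$.

\emph{The MSD.} By translation symmetry we may take $x_0\in I$. Let $X_n$ be the
nearest integer to $x_n$. Write $\phi_i=\phi\circ F^i$ and
$\tau_l=\sum_{i<l}\tau\circ F^i$. The square $X_n^2$ changes only at the times
$n=\tau_{l+1}$, where it increases by $\phi_l^2+2\sum_{i<l}\phi_i\phi_l$.
Therefore, for $|\lambda|<1$,
\[
\sum_{n\ge1}\lambda^n\langle X_n^2-X_{n-1}^2\rangle=L(\lambda)\hat r(\lambda),\qquad
\hat r(\lambda)=(1-R(\lambda))^{-1}1=\sum_{n\ge0}\lambda^nr_n .
\]
Here $r_0=1$, and $r_n=\sum_{j\le n,\,k}R_{j,k}r_{n-j}$ is the even, nonnegative
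density of particles injected at time $n\ge1$. Put $W_n=\sum_{i\le n}r_i$, with
$W_n=0$ for $n<0$, and $\nu_n=\int W_n$. Then
\begin{equation}\label{conv}
\langle X_n^2\rangle=\sum_{j\le n}L_jW_{n-j}.
\end{equation}
We have $\int r_n\le1$, and $\nu_n\to\infty$ because almost every particle jumps
infinitely often. By (\ref{LY}),
$\sum_{i\le n}\var r_i\le\theta_0\sum_{i\le n}\var r_i+C_0\nu_n$, so
$\|W_n\|\le C\nu_n$. Moreover
\[
PW_n-W_n+1=\sum_{j,k}R_{j,k}(W_n-W_{n-j})
\]
is nonnegative and has integral $1$, so $|PW_n-W_n|_1\le2$. Bounded sets of $BV$
are relatively compact in $L^1$, and hence $W_n/\nu_n\to g$ in $L^1$. Since also
$\nu_{n-j}/\nu_n\to1$, dominated convergence in (\ref{conv}) gives
$\langle X_n^2\rangle\sim\sigma^2\nu_n$. As $|x_n-X_n|\le\frac12$, the same holds
for $\langle x_n^2\rangle$.

\emph{The number of jumps.} For $0<\lambda<1$ let
$\hat\nu(\lambda)=\int\hat r(\lambda)$ and
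$g_\lambda=\hat r(\lambda)/\hat\nu(\lambda)$. The identity
$\hat r(\lambda)=(1-\lambda)\sum\lambda^nW_n$ shows that $\|g_\lambda\|\le C$.
Hence
\[
(1-P)g_\lambda=(R(\lambda)-P)g_\lambda+1/\hat\nu(\lambda)
\]
tends to zero in $BV$ as $\lambda\to1$, and by (\ref{gap}) $g_\lambda\to g$
uniformly. Integrating the last display, we find
\[
\frac1{\hat\nu(\lambda)}=\int(1-\lambda^\tau)g_\lambda\sim\int(1-\lambda^\tau)g
=(1-\lambda)\sum_{n\ge0}\lambda^n\int_{|x|<\xi_n}g .
\]
The last integral is asymptotic to $2g(0^+)(\gamma/an)^\gamma$. For $z<2$, $z=2$
and $z>2$, respectively, $1/\hat\nu(\lambda)$ is thus asymptotic to
\[
(1-\lambda)\int\tau g,\qquad
\frac{2g(0^+)}a(1-\lambda)\ln\frac1{1-\lambda},\qquad
2g(0^+)\Bigl(\frac\gamma a\Bigr)^\gamma\Gamma(1-\gamma)(1-\lambda)^\gamma .
\]
Karamata's Tauberian theorem for power series with nonnegative coefficients
\cite{Feller}, together with
$\Gamma(1-\gamma)\Gamma(1+\gamma)=\pi\gamma/\sin\pi\gamma$, gives
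$\nu_n\sim b_n/\Theta$. This proves Theorem~\ref{thm1}. \qed

\section{Monotonicity under parameter variation}\label{mono}

A backward history of $N$ jumps is described by a word
$w=(n_1,k_1;\dots;n_N,k_N)$. Starting from $y_0=x\in I$, put
$y_i=\psi^{n_i}(y_{i-1}+k_i)$. We call $w$ \emph{admissible} at $(x,t)$ if
$|y_{i-1}+k_i|<h$ for all $i$. We then set $Y_w(x,t)=y_N$ and
$p_w=\partial_xY_w$; otherwise we set $p_w=0$. At fixed $t$ the admissible $x$
form an open interval, because each $y_i$ is continuous and increasing in $x$.
With sums taken over words of length $N$,
\begin{equation}
P^Nf=\sum_wp_w\,f(Y_w),\qquad \rho_N(x,t):=P^N1(x)=\sum_wp_w(x,t).
\end{equation}
Put $\ell(w)=\sum_i\ln^2(1+n_i)$. The following lemma says that increasing $t$
creates histories but never destroys one.

\begin{lemma}\label{persist}
If $w$ is admissible at $(x,t_0)$, it is admissible at $(x,t)$ for all $t\ge t_0$
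in $\T$. Wherever it is admissible,
\begin{equation}\label{trans}
c\le\dot h\pm\partial_tY_w\le C,\qquad |\partial_t\ln p_w|\le C\ell(w),\qquad
|\partial_x\ln p_w|\le C .
\end{equation}
\end{lemma}

\begin{proof}
For $0<|y|\le\frac12$ we have
\[
|\partial_tm(y)|=\frac{|y|\,\omega(|y|)}z\,(m'(y)-1)\le v\,(m'(y)-1),
\]
where $v=1/(2az)$ on (A) and $v=1/(2e)$ on (Z). A single inverse step $y=\psi(u)$
satisfies $m'(y)\dot y=\dot u-\partial_tm(y)$. Thus $|\dot u|\le v$ implies
$|\dot y|\le v$. Since $\dot y_0=0$, all $|\dot y_i|$ are at most $v$. On the
other hand, $\dot h=(h-\frac12)\omega(\frac12)$ exceeds $1/(2a)$ on (A) and
$\frac12\ln2$ on (Z). In both cases $\dot h-v\ge c$. By induction on $i$, each
margin $h-|y_{i-1}+k_i|$ is therefore defined, positive and increasing for
$t\ge t_0$. The bounds on $\ln p_w$ follow from (\ref{b2}), and from (\ref{b1})
with $\partial_xy_i\le2^{-i}$.
\end{proof}

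We will need to average over one letter of a word. For any function
$\varphi\ge0$, the bounds $P^j1\le C$ and (\ref{b1}) give
\begin{equation}\label{letter}
\sum_wp_w\,\varphi(n_i)=P^{i}\bigl[\varphi(\tau)\,P^{N-i}1\bigr]
\le C\sum_{n\ge1}\varphi(n)\,n^{-1-\gamma}.
\end{equation}
In particular $\sum_wp_w\ell(w)\le CN$. Let $J=[t,t']\subset\T$. By
Lemma~\ref{persist}, $p_w(x,t')\ge p_w(x,t)(1-C|J|\ell(w))$. Hence there is a
constant $C_1$ with
\begin{equation}\label{loss}
\sum_w\bigl(p_w(x,t)-p_w(x,t')\bigr)_+\le C_1N|J| .
\end{equation}
We now define
\begin{equation}
\Delta_J(x)=\rho_N(x,t')-\rho_N(x,t)+C_1N|J| .
\end{equation}
Call a word \emph{new} if it is admissible at $(x,t')$ but not at $(x,t)$. By
(\ref{loss}), for almost every $x$,
\begin{equation}\label{new}
\Delta_J(x)\ge\sum_{w\ \mathrm{new}}p_w(x,t')\ge0 .
\end{equation}
For fixed $N$, the quantity $\Delta_J$ is additive over adjacent intervals $J$.
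Since $\int\rho_N=1$ and $\rho_N\le C$,
\begin{equation}\label{mass}
\int\Delta_J=C_1N|J|,\qquad \Delta_\T\le CN,\qquad
\Delta_J\le C\ \text{ if }N|J|\le1 .
\end{equation}
So $\Delta_J(x)$ is a positive kernel with controlled marginals in both $x$ and
$t$.

From now on $\eps$ is small, and we put
\[
N=N(\eps)=\Bigl\lceil\frac{2\ln\eps}{\ln\theta}\Bigr\rceil,\qquad
E(\eps)=\eps\ln^3(1/\eps).
\]
Then $\theta^N$, $\theta_0^N$ and $2^{-N}$ are at most $\eps^2$. Define
$\Lambda f=f(0^+)$ for $z\ge2$ and $\Lambda f=\int|x|^{1-z}f$ for $z<2$.

\begin{lemma}\label{incr}
If $J=[t,t']\subset\T$ and $|J|\le\eps$, then
\begin{equation}\label{key}
c\,\Lambda\Delta_J-CE(\eps)\le K(t)-K(t')\le C\,\Lambda\Delta_J+CE(\eps).
\end{equation}
\end{lemma}

\begin{proof}
We first show that $\sigma^2$ contributes only to the error. Let
\[
V_N=\int\Bigl(\sum_{i<N}\phi_i\Bigr)^2=\sum_w(k_1+\dots+k_N)^2\int p_w .
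\]
The numbers $\int p_w$ sum to $1$ at every $t$. By (\ref{loss}) their total change
over $J$ is at most $2C_1N\eps$, so $|V_N(t')-V_N(t)|\le CN^3\eps$. The same holds
for $V_{N+1}$. By (\ref{gap}), and because $Q_1$ maps even functions to odd ones,
\[
V_{N+1}-V_N=\int Q_2P^N1+2\sum_{i<N}\int Q_1P^{N-1-i}Q_1P^i1
=\sigma^2+O(N\theta^N).
\]
Thus $|\sigma^2(t')-\sigma^2(t)|\le CE(\eps)$. In particular $\sigma^2$ is
continuous, and being positive it satisfies $\sigma^2\asymp1$ on $\T$.

By (\ref{gap}), $g_{t'}-g_t=\Delta_J+O(N\eps)$ uniformly on $I$, and
$\Theta\asymp1$. For $z\ge2$ the prefactor of $g(0^+)$ in (\ref{Theta}) is smooth
on $\T$. For $z<2$ we have $\tau\asymp|x|^{1-z}$. Furthermore
$\tau=\sum_{n\ge0}1_{\{|x|<\xi_n\}}$, so that (\ref{b2}) with $\gamma>1$ gives
$|\tau_{t'}-\tau_t|_1\le C\eps$. In each case $\Theta(t')-\Theta(t)$ is the sum of
a term $\asymp\Lambda\Delta_J$ and a term $O(N\eps)$. The lemma now follows from
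$K=\sigma^2/\Theta$.
\end{proof}

\section{Turnstile parameters}\label{turn}

Reference~\cite{Kor07} attributes the discontinuities to critical orbits that land
on a marginal fixed point. We now quantify the strength and the abundance of these
events. A \emph{turnstile} consists of a parameter $t_*\in\T$, an integer $k\ge1$
and a word $w$ of length $n\ge0$, such that $w$ is admissible at $(x,t_*)$ for all
$|x|<\delta_0$ and
\begin{equation}
h(t_*)=k+Y_w(0,t_*).
\end{equation}
The critical value thus reaches a marginal fixed point after $n$ jumps. The
\emph{weight} $s=p_w(0,t_*)$ is the inverse of the expansion along this orbit. The
empty word gives the integer heights, which for $z=3$ are $a=12,20,28,\dots$

By (\ref{b1}) each factor of $s$ is at most $\frac12$ and at most
$(1+n_i)^{-c}$. Therefore
\begin{equation}\label{weight}
s\le2^{-n},\qquad \ell(w)\le C\ln^2(1/s).
\end{equation}
By (\ref{trans}) a pair $(w,k)$ determines $t_*$. Hence only finitely many
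turnstiles have weight above any given positive number.

\begin{lemma}\label{drop}
Let $J=[t,t']\subset\T$ have small length $\eps\le s$, and let $t_*$ lie in the
middle third of $J$. Then
\begin{equation}
K(t)-K(t')\ge c\,s^{1-\kappa}\eps^\kappa-CE(\eps).
\end{equation}
\end{lemma}

\begin{proof}
Put $G=h-k-Y_w$ wherever $w$ is admissible. By (\ref{trans}),
$|G(x,t_*)|\le Cs|x|$ and $\partial_tG\ge c$. For a sufficiently small constant
$c_2\le\delta_0$ and all $|x|<c_2\eps/s$, we therefore have $G(x,t')>0$, while at
$(x,t)$ either $G<0$ or $w$ is not admissible. So the word $w'=(w;1,k)$ is
admissible at $(x,t')$ but not at $(x,t)$. All its admissible continuations to
length $N$ are new. Here $N>n$, because $2^{-N}\le\eps^2<2^{-n}$. For almost every
such $x$ these continuations have total weight
\[
p_{w'}(x,t')\,\rho_{N-n-1}(Y_{w'},t')\ge c\,p_w(x,t')\ge cs .
\]
The last step uses (\ref{trans}) and $\eps\ell(w)\le C$, which follows from
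(\ref{weight}). By (\ref{new}), $\Delta_J\ge cs$ on $|x|<c_2\eps/s$. Hence
$\Lambda\Delta_J\ge cs(\eps/s)^\kappa$, and Lemma~\ref{incr} applies.
\end{proof}

\begin{lemma}\label{ubiq}
There is a constant $C_2$ such that Lebesgue almost every $t\in\T$ satisfies
$|t-t_*|<C_2s$ for infinitely many turnstiles.
\end{lemma}

\begin{proof}
Fix $t_0$ in the interior of $\T$, and choose $k\ge1$ with
$y=h(t_0)-k\in[-\frac12,\frac12)$. For small $\eps$ the interval $U=(y,y+\eps)$
lies in $I$. We first find many preimages of $0$ in $U$ at the fixed parameter
$t_0$, and then follow them in $t$.

For words of length $N=N(\eps)$ put
$f_w=p_w1_U(Y_w)=R_{n_1,k_1}\cdots R_{n_N,k_N}1_U$. By (\ref{gap}), and by
iteration of (\ref{LY}),
\[
\sum_wf_w=\eps g+O(\eps^2)\ge c_3\eps,\qquad
\sum_w\var f_w\le2\theta_0^N+C\eps\le C\eps .
\]
The intervals $B_j=\psi^j((1-\delta_0,1+\delta_0))\subset A_j^+$ are disjoint.
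Hence $\sum_w\var_{B_j}f_w\le c_3\eps/2$ for some $j$ bounded by a constant. Each
$f_w$ is positive on an interval and zero elsewhere. If it is not positive on all
of $B_j$, its supremum on $B_j$ is at most $\var_{B_j}f_w$. The words with $f_w>0$
throughout $B_j$ therefore contribute at least $c_3\eps/2$ to $\sum f_w$ on $B_j$.

For these words put $\tilde w=(j,1;w)$. Discard those that contain a waiting time
larger than $\eps^{-2/\gamma}$. By (\ref{letter}) their total weight is
$O(N\eps^2)$. The remaining words are admissible at $(x,t_0)$ for all
$|x|<\delta_0$. Using the distortion bound in (\ref{trans}), they satisfy
\begin{equation}\label{good}
Y_{\tilde w}(x,t_0)\in U,\qquad \ell(\tilde w)\le C\ln^3(1/\eps),\qquad
\sum_{\tilde w}p_{\tilde w}(0,t_0)\ge c\eps .
\end{equation}

For such a word and $|x|<\delta_0$, the function $G=h-k-Y_{\tilde w}$ lies in
$(-\eps,0)$ at $t_0$. By Lemma~\ref{persist} it stays defined for $t\ge t_0$ and
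increases at a rate $\asymp1$. It thus has a unique zero
$T_{\tilde w}(x)\in(t_0,t_0+C\eps)$. By (\ref{trans}) and (\ref{good}),
\[
T_{\tilde w}'(x)=p_{\tilde w}/\partial_tG\asymp p_{\tilde w}(0,t_0).
\]
Consequently $t_*=T_{\tilde w}(0)$ belongs to a turnstile of weight
$s\asymp p_{\tilde w}(0,t_0)$, and $s\le\eps^2$. The range of $T_{\tilde w}$ is an
interval of length $\asymp s$ contained in $|t-t_*|<C_2s$, where $C_2$ depends
only on $\T$. These ranges are disjoint, since at a given $t$ the point $h(t)-k$
has at most one itinerary of length $N+1$. By (\ref{good}) they fill a fixed
fraction of $(t_0,t_0+C\eps)$.

Given $s_0>0$, the union of the intervals $|t-t_*|<C_2s$ with $s<s_0$ thus has
positive upper density at every interior point $t_0$. By Lebesgue's density
theorem its complement in $\T$ is a null set. Letting $s_0\to0$ along a sequence
proves the lemma.
\end{proof}

\section{Multifractal spectrum of the GDC}\label{spec}

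We can now prove Theorem~\ref{thm2}. Part (d) is the left inequality in
(\ref{key}), since $\Delta_J\ge0$.

\subsection{Oscillations and the dimension of the graph}

Because $\Delta_J$ increases with $J$, Lemma~\ref{incr} gives
$\osc_JK\le C\Lambda\Delta_J+CE(\eps)$ for $|J|\le\eps$. For $z<2$, Eq.~(\ref{mass})
gives
\[
\Lambda\Delta_J\le C\int_{|x|<N\eps}|x|^{1-z}+(N\eps)^{1-z}\int\Delta_J
\le C(N\eps)^{2-z}.
\]
For $z\ge2$ it gives $\Lambda\Delta_J\le C$. In both cases
\begin{equation}\label{sup}
\osc_JK\le C\,[\eps\ln(1/\eps)]^\kappa ,
\end{equation}
so $H(t)\ge\kappa$ everywhere.

Now divide $\T$ into closed intervals $J$ of equal length $\eps$. For $z\ge2$,
additivity gives $\sum_J\Lambda\Delta_J=\Delta_\T(0^+)\le CN$. For $z<2$ and
$1\le q<\gamma$, H\"older's inequality and both marginals in (\ref{mass}) give
\[
\sum_J(\Lambda\Delta_J)^q
\le\sum_J\Bigl(\int\Delta_J\Bigr)^{q-1}\int|x|^{q(1-z)}\Delta_J
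\le C_q(N\eps)^{q-1}N .
\]
Put $q_*=1/(1-\kappa)$, which equals $\gamma$ for $z<2$ and $1$ otherwise. We have
shown that
\begin{equation}\label{sumosc}
\sum_J(\osc_JK)^q\le C_q\,\eps^{q-1}\ln^{3q}(1/\eps)
\qquad\text{for }q=1\text{ and for }1<q<q_* .
\end{equation}
With $q=1$, the graph is covered by $O(\eps^{-1}\ln^3(1/\eps))$ squares of side
$\eps$. It also projects onto $\T$. This proves (c).

\subsection{The spectrum}

Let $\kappa<\alpha\le1$, and consider the partitions with $\eps=2^{-l}|\T|$. If
$H(t)<\alpha$ at an interior point $t$, then for infinitely many $l$ the point $t$
lies in or next to an interval with $\osc_JK\ge\eps^\alpha$. By (\ref{sumosc})
there are at most $C_q\eps^{q-1-q\alpha}\ln^{3q}(1/\eps)$ such intervals at each
scale. Summing over $l$, and taking $q$ equal or close to $q_*$, we obtain
\[
\dim_H\{H<\alpha\}\le1-q_*(1-\alpha)=d(\alpha).
\]
Since $d$ is continuous, $\dim_H\{H\le\alpha\}\le d(\alpha)$ for all
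$\alpha\in[\kappa,1]$. Since $d$ is strictly increasing, $\{H<\alpha\}$ is a
countable union of sets of dimension smaller than $d(\alpha)$. Therefore
\begin{equation}\label{null}
\mathcal H^{d(\alpha)}\{H<\alpha\}=0\qquad(\kappa<\alpha\le1),
\end{equation}
where $\mathcal H^d$ denotes Hausdorff measure. In particular $H=1$ almost
everywhere.

For the lower bound we use the mass transference principle of Beresnevich and
Velani (Ref.~\cite{BV}, Theorems 2 and 3) in the following form. Let $t_i\in\T$
and $\varrho_i\to0$, and suppose that almost every $t\in\T$ satisfies
$|t-t_i|<\varrho_i$ infinitely often. Then for $0<d<1$ the set of $t\in\T$ with
$|t-t_i|<\varrho_i^{1/d}$ infinitely often has infinite $\mathcal H^d$ measure.

Take $\kappa<\alpha<1$ and $d=d(\alpha)$. By Lemma~\ref{ubiq}, there is a set of
infinite $\mathcal H^d$ measure whose points satisfy
$|t-t_*|<r:=(C_2s)^{1/d}$ for infinitely many turnstiles. Let $t$ be such a point
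in the interior of $\T$. For small $s$ we have $2r\le s$, and Lemma~\ref{drop}
gives
\[
K(t_*-r)-K(t_*+r)\ge c\,r^{d(1-\kappa)+\kappa}-CE(2r)\ge c'r^\alpha .
\]
Both points $t_*\pm r$ lie within $2r$ of $t$, so $H(t)\le\alpha$. After removal
of the null set (\ref{null}), a set of infinite $\mathcal H^d$ measure remains on
which $H=\alpha$.

Finally, turnstile parameters are dense by Lemma~\ref{ubiq}. At each of them in
the interior of $\T$, Lemma~\ref{drop} with $\eps\to0$ gives $H(t_*)=\kappa$. This
settles the endpoint $\alpha=\kappa$ and completes the proof of (a).

\subsection{Structure functions}

Choose a partition whose intervals have equal length between $\eps$ and $2\eps$.
Then $S_q(\eps)\le C_q\,\eps\sum_J(\osc_JK)^q$. For $q<q_*$, Eq.~(\ref{sumosc})
gives $S_q\le\eps^{q-o(1)}$. For $q\ge q_*$, apply (\ref{sumosc}) with an exponent
$q_0$ equal or close to $q_*$, and bound the remaining $q-q_0$ powers by
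(\ref{sup}). This gives $S_q\le\eps^{\kappa q+q_0(1-\kappa)-o(1)}$, and hence
$S_q\le\eps^{1+\kappa q-o(1)}$.

Conversely, apply Lemma~\ref{drop} to one fixed interior turnstile. It gives
$|K(t+\eps)-K(t)|\ge c\eps^\kappa$ on an interval of $t$ of length $\eps/3$, so
$S_q\ge c_q\eps^{1+\kappa q}$ for small $\eps$. In particular $S_1$ is bounded
below on $[\eps_1,2\eps_1]$ for some fixed small $\eps_1$. The triangle inequality
gives $S_1(j\eps)\le jS_1(\eps)$ for integers $j\ge1$, and therefore
$S_1(\eps)\ge c\eps$. By H\"older's inequality $S_q\ge c_q\eps^q$. These bounds
prove (b) and complete the proof of Theorem~\ref{thm2}. \qed

\subsection{Typical parameters and discontinuities}

Restricting the exponent to $[0,1]$ hides no further smoothness at typical
parameters. Suppose that $t$ is an interior point as in Lemma~\ref{ubiq}, and that
$K(t')$ equals an affine function of $t'$ up to $O(|t'-t|^{1+\eta})$ for some
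$\eta>0$. With $r=s^{1+\eta}$ this would imply
$K(t_*-r)-K(t_*+r)=O(s^{1+\eta})$ for infinitely many turnstiles.
Lemma~\ref{drop} bounds the same difference below by $cs^{1+\kappa\eta}$, which is
a contradiction because $\kappa<1$.

For $z\ge2$ more can be said. The function $t\mapsto g_t(0^+)$ is the uniform
limit of the functions $\rho_N(0^+,t)$, each of which is monotone up to a linear
term. So $K$ has one-sided limits everywhere, and at most countably many
discontinuities. By Lemma~\ref{drop}, $K(t_*^-)-K(t_*^+)\ge cs$ at every interior
turnstile parameter. The discontinuities are therefore dense and of measure zero,
as conjectured in Ref.~\cite{Kor07}. By Lemma~\ref{ubiq}, almost every $t$ is
approached by jumps whose size is at least a constant times their distance from
$t$. Hence $K$ is almost nowhere differentiable, and its variation is infinite on
every interval.

\section{Conclusions}\label{con}

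We have given a quantitative meaning to the fractal parameter dependence of
diffusion in the lifted Pomeau-Manneville map. The dimension of the graph does not
detect it, since that dimension is one for all $z>1$. The irregularity lies in a
continuum of H\"older exponents, carried by dense sets of parameters whose
dimensions fill $[0,1]$.

The exact formula $K=\sigma^2/\Theta$ separates two effects. The TGK sum
$\sigma^2$, which contains the correlations between jumps, is almost Lipschitz.
All exponents below one come from $\Theta$, which measures how strongly particles
are trapped. Whenever the critical orbit crosses a marginal fixed point, a new
path into the laminar region opens and the GDC drops. The drop is a cusp if the
mean waiting time is finite and a jump if it is infinite. This is why the
dynamical transition at $z=2$ is visible in the spectrum (\ref{spectrum}) and in
the exponents (\ref{zeta}).

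Three questions are not settled here. Our transversality argument does not cover
variation of $z$ at fixed height $h$. We have not treated variation of $z$ in the
normal regime, where $\kappa$ itself changes along the line. We have also not
decided whether there is an exceptional null set of parameters at which $K$ is
smoother than Lipschitz.

\end{document}
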